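\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Long-range multi-scalar models at four loops,\\
and the tetrahedron in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the four-loop beta functions of the long-range multi-scalar model with an arbitrary quartic coupling, in any dimension $0<d<4$. All nineteen new coefficients are expressed through Gamma and polygamma functions and the periods of two wheel graphs. In $d=3$ we also reduce the three-loop tetrahedron, so far known through double series, to a product of Gamma functions and one ordinary hypergeometric series. As applications, we obtain the next order of the critical exponents of the vector model and of the stability threshold of the cubic model.
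\end{abstract}

\tableofcontents

\section{Introduction}

The quartic multi-scalar model with kinetic operator $(-\partial^2)^\zeta$, $\zeta=(d+\epsilon)/4$, generalizes the long-range vector model of Fisher, Ma and Nickel \cite{FMN}. Its beta functions were computed at three loops in \cite{BGHS}. The coefficient $\alpha_{I_4}$ of the tetrahedron graph was corrected in \cite{BGH}, where it is written as a combination of double series and evaluated numerically.

To our knowledge, three loops is still the highest order available for a general coupling (see e.g.\ \cite{BZ}), and for the $O(N)$ and cubic models. For a single field, Zheng \cite{Zheng} has recently expanded the dimension of $\phi^2$ to eight loops in $d=1,2,3$. Through five loops he gives expressions in master integrals for general $d$, and closed forms in $d=1,2$. In $d=3$ his tetrahedron is expressed by hypergeometric functions of two variables, which are not reduced to functions of one variable.

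We go beyond these results in two ways. First, we compute the four-loop beta functions for an arbitrary coupling tensor and all $0<d<4$. They are stated in Section~\ref{sec:beta} and derived in Section~\ref{sec:graphs}. Second, we prove in Section~\ref{sec:wheels} that at $d=3$:
\begin{equation}\label{eq:main}
\alpha_{I_4}=\frac{6144\,\pi^3}{\Gamma(\frac14)^4}\sum_{n\ge0}(-1)^n(2n+1)\frac{(\frac34)_n^5}{(\frac54)_n^5}\;-\;\frac{\Gamma(\frac14)^{10}}{8\,\pi^{7/2}}\,,
\end{equation}
where $(a)_n$ is the Pochhammer symbol.

Section~\ref{sec:appl} treats specific models. Our four-loop exponent $\nu$ for the Ising model is already contained in \cite{Zheng} and serves as a check. Decimal values that are not quoted from the literature were obtained by hand from the formulas below, and no derivation depends on them.

\section{Four-loop beta functions of the long-range multi-scalar model}
\label{sec:beta}

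We consider the action:
\begin{equation}
S[\phi]=\int d^dx\Big[\tfrac12\phi_a(-\partial^2)^\zeta\phi_a+\tfrac12\kappa_{ab}\phi_a\phi_b+\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\Big]\,,
\end{equation}
with symmetric tensors $\kappa,\lambda$. If $C_\zeta|x|^{2\zeta-d}$ is the free propagator, we take $\lambda\, C_\zeta^2\pi^{d/2}/\Gamma(\frac d2)$ as the bare coupling. At $\epsilon=0$ this is the normalization of \cite{BGHS,BGH}. The renormalized couplings $g_{abcd}$ and $r_{ab}$ are defined by minimal subtraction in $\epsilon$ at fixed $d$.

For a four-point graph $G$ with $L$ loops, let $G(g)$ be the corresponding contraction of couplings, averaged over permutations of the external indices. A \emph{tip} is a vertex with two external legs. For a tip $i$, let $G_i(r,g)$ be the symmetrized contraction with $r$ placed at $i$. The beta functions are:
\begin{align}
\beta^{(4)}&=-\epsilon g+2\sum_G(-1)^{L+1}n_G\,b_G\,G(g)\,,\label{eq:beta4}\\
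\beta^{(2)}&=-2\zeta r+\frac13\sum_G(-1)^{L+1}n_G\,b_G\sum_{\text{tips }i}G_i(r,g)\,.\label{eq:beta2}
\end{align}
The sums run over the one-vertex irreducible graphs. The weight $n_G$ is $4!$ divided by the order of the symmetry group of $G$, permutations of external legs included.

Our first result is Table~\ref{tab:b}, which lists all the $b_G$ through four loops. It uses the constants:
\begin{equation}
\begin{aligned}
X&=\psi(1)+\psi(\tfrac d2)-2\psi(\tfrac d4)\,,& Y&=\psi_1(1)-\psi_1(\tfrac d2)\,,\\
Z&=\psi_2(1)+\psi_2(\tfrac d2)-2\psi_2(\tfrac d4)\,,\qquad& Q&=2\psi_2(\tfrac d4)\,,\\
m&=\Gamma(\tfrac d2)^2\,\Gamma(-\tfrac d4)/\Gamma(\tfrac{3d}4)\,,& m'&=m\big[\psi(-\tfrac d4)+\psi(\tfrac{3d}4)-2\psi(\tfrac d4)\big]\,,
\end{aligned}
\end{equation}
with $\psi_i$ the polygamma functions, and the periods of the wheels with $n=3,4$ spokes:
\begin{equation}\label{eq:wn}
w_n=\Gamma(\tfrac d2)^n\sum_{\ell\ge0}N_\ell\int_{-\infty}^\infty\frac{d\nu}{2\pi}\left|\frac{\Gamma(\frac d8+\frac\ell2+i\nu)}{\Gamma(\frac{3d}8+\frac\ell2+i\nu)}\right|^{2n}.
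\end{equation}
Here $N_\ell$ counts the harmonic polynomials of degree $\ell$ in $d$ variables. The tetrahedron coefficient of \cite{BGH} is $\alpha_{I_4}=2w_3$.

\begin{table}[p]
\centering
$\begin{array}{|c|l|c|l|}\hline
G&\text{lines}&n_G&b_G\\\hline
D&12^2&3/2&1\\
S&12,13,23^2&3&X\\\hline
I_1&12,13,23,24,34^2&6&\frac12(3X^2+Y)\\
I_2&12,13,24^2,34^2&3/2&\frac12(X^2-Y)\\
U&12,13^2,24^2,34&3/2&\frac12(X^2-Y)\\
T&13,14,23,24,34^2&3/4&\frac12(X^2-Y)\\
I_3&12,13,24,34^3&1/2&m\\
I_4&12,13,14,23,24,34&1&w_3\\\hline
G_1&12,14,15,23,25,34,35,45&3&w_4\\
G_2&12,13,23,24,25,34,35,45&3&Xw_3\\
G_3&12,13,14,23,24,35^2,45&6&Xw_3\\
G_4&12,13,24^2,25,34,35,45&6&\frac83X^3+2XY+\frac16Z+Q\\
G_5&12,13,24,25,34,35,45^2&3/2&\frac{10}9X^3-\frac43XY-\frac{11}9Z-\frac{13}{12}Q\\
G_6&12,13,23,24,34,35,45^2&6&\frac83X^3+2XY+\frac16Z\\
G_7&13,14,23,25,34,35,45^2&3/2&\frac{23}{18}X^3+\frac16XY-\frac1{18}Z+\frac7{24}Q\\
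G_8&13,14,23,24,35^2,45^2&3/8&\frac49X^3-\frac43XY-\frac89Z-\frac56Q\\
G_9&12,13,24^2,25,34,35^2&3/2&\text{same as }G_7\\
G_{10}&13,14,23,25^2,34^2,45&3/2&\frac29X^3-\frac23XY+\frac1{18}Z+\frac1{12}Q\\
G_{11}&12,13^2,14,25^2,34,45&6&\frac59X^3-\frac23XY-\frac19Z-\frac1{24}Q\\
G_{12}&12,13,24^2,25,35^2,45&3&\text{same as }G_{11}\\
G_{13}&12,13,23,24^2,35^2,45&3/2&\frac{23}{18}X^3+\frac16XY-\frac1{18}Z-\frac5{24}Q\\
G_{14}&12,13,23,24^2,35,45^2&3&\text{same as }G_{13}\\
G_{15}&12,13,24^2,35^2,45^2&3/4&\frac16X^3-\frac12XY+\frac16Z+\frac18Q\\
G_{16}&12,13^2,25^2,34^2,45&3/2&\text{same as }G_{15}\\
G_{17}&12,13,24,34,35^2,45^2&3/4&m'\\
G_{18}&12,13,23,24,35,45^3&1&mX+\frac12m'\\
G_{19}&12,13,25^2,34^3,45&1&mX-\frac12m'\\\hline
\end{array}$
\caption{Coefficients of the beta functions. The entry $ij^k$ denotes $k$ lines between the vertices $i$ and $j$. Up to three loops the graphs are named as in \cite{BGHS}, where a different scheme is used.}
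\label{tab:b}
\end{table}

To see that the list is complete, note that a four-loop graph has five vertices, eight lines and degrees at most four. Forgetting multiplicities leaves a 2-connected simple graph. Distributing the remaining lines, we find $G_{15},G_{16},G_{19}$ from the pentagon; $G_{10},\dots,G_{14},G_{17},G_{18}$ from the pentagon with a chord; $G_8,G_9$ from $K_{2,3}$; $G_6,G_7$ from the fan; and $G_3,G_4,G_5$ from the tetrahedron with a subdivided edge. No line of $K_{1,1,3}$ can be doubled, and $G_1,G_2$ are the simple graphs with eight lines.

\section{Computation of the four-loop graphs}
\label{sec:graphs}

We work in position space and set $h=d/2$, $\eta=\epsilon/2$. Vertices are integrated with the measure $\Gamma(h)\pi^{-h}d^dx$, and a line of index $a$ stands for $|x|^{-2a}$. We call a line \emph{single of weight $t$} if $a=h/2-t$, and \emph{double of weight $t$} if $a=h-t$. The propagator is single of weight $\eta/2$, and the bubble is double of weight $\eta$.

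\subsection{Reduction to two-point integrals}

A set of $n$ vertices spanning $2n-2$ lines is logarithmically divergent at short distance. Two-point subgraphs have a power divergence of degree $d/2<2$, which leaves no pole under analytic continuation. A subgraph that omits a line between two of its vertices contracts to a scaleless tadpole and can be ignored.

Minimal counterterms do not depend on the infrared regulator, so we are free to choose it graph by graph \cite{Vladimirov}. In Table~\ref{tab:b} no proper divergent subgraph contains both vertices $1$ and $2$. The integral over the other vertices therefore converges at large distance, and equals $c_G\,|x_{12}|^{-2(h-L\eta)}$ for some $c_G(\eta)$. With the cutoff $|x_{12}|<1$, the amplitude, the counterterm and the coefficient in \eqref{eq:beta4} are:
\begin{equation}\label{eq:R}
\cA_G=\frac{c_G}{L\eta}\,,\qquad
\Delta_G=-\Big[\cA_G+\sum_\gamma\Delta_\gamma\,\cA_{G/\gamma}\Big]_{\rm poles}\,,\qquad
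b_G=-L\Res_{\eta=0}\Delta_G\,.
\end{equation}
The sum runs over the proper divergent subgraphs, including disjoint unions. Counterterms multiply over pieces that are disjoint or share one vertex, so one-vertex reducible graphs have no simple pole. A mass insertion has the same amplitude as a tip, which gives \eqref{eq:beta2}.

Since $\cA_D=1/\eta$ exactly, the terms with $G/\gamma=D$ do not contribute to $b_G$. In particular, no three-loop counterterm is needed.

Let $F(a)=\Gamma(h)\Gamma(h-a)/\Gamma(a)$. Two lines of indices $a,b$ in series give one of index $a+b-h$, times $F(a)F(b)/F(a+b-h)$. A star with indices $a_1+a_2+a_3=d$ equals a triangle with opposite indices $h-a_i$, times $F(a_1)F(a_2)F(a_3)/\Gamma(h)^2$ (see \cite{Kazakov}). We introduce:
\begin{equation}
\begin{aligned}
u(t)&=e^{-2t\psi(h/2)}\,t\,F(h-t)=\exp\big[Xt+\tfrac12Yt^2+\tfrac16(Z+Q)t^3+O(t^4)\big]\,,\\
v(t)&=e^{-2t\psi(h/2)}\,F(\tfrac h2-t)/\Gamma(h)=\exp\big[\tfrac16Qt^3+O(t^5)\big]=1/v(-t)\,,
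\end{aligned}
\end{equation}
and write $u_j=u(j\eta)$, $v_j=v(j\eta)$. The exponential prefactors cancel in both rules. A double line of weight $s$ in series with a single, respectively double, line of weight $t$ gives a single, respectively double, line of weight $s+t$, with factor:
\begin{equation}\label{eq:chain}
\frac{u(s)\,v(t)}{s\,v(s+t)}\,,\qquad\text{respectively}\qquad\frac{(s+t)\,u(s)\,u(t)}{s\,t\,u(s+t)}\,.
\end{equation}

It is convenient to abbreviate:
\begin{equation}
[n;a,b,c,e]=n\,\eta^{-j}\exp\big[aX\eta+\tfrac12bY\eta^2+\tfrac16(cZ+eQ)\eta^3+O(\eta^4)\big]\,,
\end{equation}
where $j$ is the number of integrated vertices. A double line of weight $j\eta$ in series with a propagator, and a chain of $j$ bubbles, then have the factors:
\begin{equation}
\sigma_j=\frac{u_jv_{1/2}}{j\eta\,v_{j+1/2}}=\big[\tfrac1j;j,j^2,j^3,-\tfrac34j(2j+1)\big]\,,\qquad
\chi_j=\frac{j\,u_1^j}{\eta^{j-1}u_j}=\big[j;0,j-j^2,j-j^3,j-j^3\big]\,.
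\end{equation}
From $c_D=1$ and $c_S=\sigma_1$ we get the only counterterms that we will use:
\begin{equation}
\Delta_D=-\frac1\eta\,,\qquad \Delta_S=\frac1{2\eta^2}-\frac X{2\eta}\,.
\end{equation}

\subsection{Kite formulas}

Apart from $G_1$ and $G_7$, all the graphs reduce by series and parallel moves to a line or to a kite with at most one double line. As in the method of uniqueness \cite{Kazakov}, we give the lines of the kite independent small weights. We use three facts.
\begin{itemize}
\item[(a)] Near zero weights, the only singularities of $c_G$ are simple poles in the total weights $t_\gamma$ of the divergent subgraphs, with residue $c_\gamma\,c_{G/\gamma}$ \cite{Speer}.
\item[(b)] If the total weight vanishes, $c_G$ is the integral over all configurations modulo translations and dilations. It is then independent of the pair of vertices that is held fixed \cite{CT}.
\item[(c)] A polynomial of degree less than $n$ that vanishes on $n$ distinct hyperplanes is zero. Hence a Taylor series is determined through degree $n-1$ by its restrictions to $n$ hyperplanes through the origin.
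\end{itemize}

\paragraph{No double line.}
Add a single line $12$ that makes the total weight zero. By (b), the kite becomes an analytic function on the hyperplane $\sum_{e=1}^6t_e=0$, invariant under the tetrahedral group, as in \cite{GI}. This group is transitive on the lines, so there is no linear term, and the kite equals:
\begin{equation}\label{eq:kite0}
w_3+O(t^2)\,.
\end{equation}

\paragraph{Central double line.}
Let $34$ be double of weight $t_0$, and let $13,14,23,24$ be single of weights $t_1,\dots,t_4$. Put $y_i=t_i+t_0/2$, $p=y_1+y_2$ and $q=y_3+y_4$. We claim that the kite is:
\begin{equation}\label{eq:kite1}
K=\frac{u(t_0)u(p)u(q)}{t_0\,p\,q\,u(p+q)}\,\mathcal M\,,\qquad
\mathcal M=p+q+\frac Q6\Big[3t_0\sum_{i<j<l}y_iy_jy_l-\frac{t_0^3}4(p+q)\Big]+O(t^5)\,.
\end{equation}
By (a), the function $\mathcal M$ defined by the first equation is analytic. By (a) and \eqref{eq:chain}, it equals $p+q$ at $t_0=0$. Moreover:
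\begin{equation}
\mathcal M=(p+q)\,v(t_i)v(t_j)\quad\text{at }y_i+y_j=0\,,\qquad (i,j)=(1,2),(3,4),(1,3),(2,4)\,.
\end{equation}
The first two cases are the residues at $p=0$ and $q=0$. In the last two, the star-triangle rule applies at vertex $3$ or $4$, and leaves two double lines of weights $p,q$ in series. At $y_j=-y_i$ the triple sum in \eqref{eq:kite1} is $-y_i^2(p+q)$, while $t_i^3+t_j^3=-3t_0y_i^2-t_0^3/4$. Thus \eqref{eq:kite1} holds on five hyperplanes, and (c) proves it.

We need three cases:
\begin{equation}
\begin{aligned}
K_1&=[1;1,-7,-47,-\tfrac{177}4] &&\text{at }(t_0,\dots,t_4)=(1,\tfrac12,\tfrac12,\tfrac12,\tfrac12)\,\eta\,,\\
K_2&=[\tfrac13;2,-14,-154,-\tfrac{285}2]&&\text{at }(t_0,\dots,t_4)=(2,\tfrac12,\tfrac12,\tfrac12,\tfrac12)\,\eta\,,\\
K_3&=[\tfrac56;1,-11,-89,-\tfrac{1701}{20}]&&\text{at }(t_0,\dots,t_4)=(1,\tfrac12,\tfrac12,\tfrac12,\tfrac32)\,\eta\,.
\end{aligned}
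\end{equation}

\paragraph{Outer double line.}
Let $13$ be double of weight $t_0$, and let $14,34,23,24$ be single of weights $t_1,\dots,t_4$. With $p=t_0+t_1+t_2$ and $\tau=p+t_3+t_4$, we claim that the kite $K'$ obeys:
\begin{equation}\label{eq:kite2}
\frac{t_0\,p\,K'}{u(t_0)u(p)}=\frac{v(t_1)\,v(t_4)}{v(t_0+t_1)\,v(p+t_4)}+Q\,t_0\,p\,\tau+O(t^4)\,.
\end{equation}
The left side is analytic, and by (a) it equals the first term on the right at $t_0=0$ and at $p=0$. The same holds at $\tau=0$: by (b) we may fix the vertices $2,3$, and integrate first over $1$ and then over $4$.

At $t_0+t_2+t_3=0$, the star-triangle rule at vertex $3$ gives $v(t_2)v(t_3)v(t_4-t_0)/v(p+t_4-t_0)$ for the left side. This agrees with \eqref{eq:kite2}, because on that hyperplane:
\[
\big[t_2^3+t_3^3+(t_4-t_0)^3-(p+t_4-t_0)^3\big]-\big[t_1^3+t_4^3-(t_0+t_1)^3-(p+t_4)^3\big]=6t_0p(t_1+t_4)=6t_0p\tau\,.
\]
We have four hyperplanes, so (c) proves the claim. At $t_0=\eta$, $t_i=\eta/2$ it gives $K'=[\frac12;3,5,9,\frac{105}4]$.

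\subsection{Extraction of the simple poles}

\paragraph{Graphs containing a wheel.}
The wheels $I_4$ and $G_1$ have no subdivergence, so $b_G=c_G(0)$. Section~\ref{sec:wheels} shows that this is \eqref{eq:wn}. By \eqref{eq:kite0} we have $c_{I_4}=w_3$, $c_{G_2}=\sigma_3w_3$ and $c_{G_3}=\sigma_1w_3$, up to relative order $\eta^2$. The subtractions have no simple pole, and both graphs give $Xw_3$.

\paragraph{Graphs containing a self-energy.}
A line of index $3h/2-j\eta$ between two propagators gives a single line, with factor $m+jm'\eta+O(\eta^2)$. Up to relative order $\eta^2$ we thus have:
\begin{equation}
c_{I_3}=m+\tfrac32m'\eta\,,\qquad c_{G_{17}}=\chi_2\,(m+\tfrac52m'\eta)\,,\qquad c_{G_{18}}=\sigma_3\,c_{I_3}\,,\qquad c_{G_{19}}=\sigma_1\,c_{I_3}\,.
\end{equation}
The subtraction $\Delta_D\cA_{I_3}$ occurs twice in $G_{17}$, not at all in $G_{18}$, and once in $G_{19}$. Each occurrence adds $-2m'$ to $b_G$, which gives the last three rows of Table~\ref{tab:b}.

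\paragraph{The graph $G_7$.}
Let $G_7'$ be $G_7$ with the line $25$ replaced by $24$, so that $c_{G_7'}=\sigma_1K_2$. In both graphs the divergent subgraphs have vertex sets $45$, $345$, $1345$ and $2345$, with the same counterterms and the same contractions. Hence $\Delta_{G_7'}-\Delta_{G_7}$ is the pole part of $\cA_{G_7}-\cA_{G_7'}$, for any common infrared cutoff.

For this difference the cutoff $|x_{13}|<1$ suffices, since the only infrared divergence, at $x_2\to\infty$, cancels. Integrating over $2,5,4$ in this order, we find:
\begin{equation}
c_{G_7}-c_{G_7'}=-\frac{u_{-1}v_{1/2}^2}{\eta}\;\frac{u_1}\eta\Big[\frac{v_{3/2}}{v_{5/2}}-\frac{v_{1/2}}{v_{3/2}}\Big]\sigma_3+O(\eta)=\frac Q2+O(\eta)\,.
\end{equation}

\paragraph{The remaining graphs.}
Table~\ref{tab:c} collects the values of $c_G$ and the subtractions. The coefficient of $\eta^3$ in the exponential of $[n;a,b,c,e]$ is $\frac16(a^3X^3+3abXY+cZ+eQ)$, so each $b_G$ follows from \eqref{eq:R} in one line. For example:
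\begin{align*}
b_{G_6}&=\tfrac1{36}\big(216X^3+252XY+36Z-\tfrac{51}2Q\big)-\tfrac19\big(27X^3+45XY+9Z-\tfrac{39}4Q\big)+\tfrac16\big(-2X^3+Z-\tfrac94Q\big)\\
&=\tfrac83X^3+2XY+\tfrac16Z\,.
\end{align*}
The other rows give the rest of Table~\ref{tab:b} in the same way.

\begin{table}[htb]
\centering\small
$\begin{array}{|c|l|l|}\hline
G&c_G&\sum_\gamma\Delta_\gamma\cA_{G/\gamma}\\\hline
DD&\chi_2=[2;0,-2,-6,-6]&\text{not needed}\\
SD&\sigma_1\chi_3/\chi_2=[\frac32;1,-3,-17,-\frac{81}4]&\text{not needed}\\
S&\sigma_1=[1;1,1,1,-\frac94]&0\\
I_1&\sigma_1\sigma_2=[\frac12;3,5,9,-\frac{39}4]&\Delta_D\cA_S\\
I_2,U&\chi_2\sigma_2=[1;2,2,2,-\frac{27}2]&2\Delta_D\cA_S\\
T&K_1=[1;1,-7,-47,-\frac{177}4]&\Delta_D\cA_{DD}\\\hline
G_4&\sigma_3K'=[\frac16;6,14,36,\frac{21}2]&\Delta_D\cA_{I_1}+\Delta_S\cA_S\\
G_5&\sigma_3K_1=[\frac13;4,2,-20,-60]&\Delta_D\cA_{I_2}+2\Delta_S\cA_S\\
G_6&\sigma_1\sigma_2\sigma_3=[\frac16;6,14,36,-\frac{51}2]&\Delta_D\cA_{I_1}+\Delta_S\cA_S\\
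G_7&\sigma_1K_2+\frac Q2=[\frac13;3,-13,-153,-\frac{543}4]&\Delta_D\cA_T+\Delta_S\cA_{DD}\\
G_8&\chi_2K_2=[\frac23;2,-16,-160,-\frac{297}2]&2\Delta_D\cA_T+\Delta_D^2\cA_{DD}\\
G_9&\sigma_1^2\sigma_3=[\frac13;5,11,29,-\frac{81}4]&2\Delta_D\cA_{I_1}+\Delta_D^2\cA_S\\
G_{10}&\sigma_1K_3=[\frac56;2,-10,-88,-\frac{873}{10}]&\Delta_D(\cA_T+\cA_{SD})+\Delta_D^2\cA_{DD}+\Delta_S\cA_S\\
G_{11},G_{12}&\sigma_3\,c_{SD}=[\frac12;4,6,10,-36]&\Delta_D(\cA_{I_1}+\cA_{I_2})+(\Delta_D^2+\Delta_S)\cA_S\\
G_{13},G_{14}&\chi_2\sigma_2\sigma_3=[\frac13;5,11,29,-\frac{117}4]&2\Delta_D\cA_{I_1}+\Delta_D^2\cA_S\\
G_{15},G_{16}&\chi_3\sigma_3=[1;3,3,3,-\frac{159}4]&3\Delta_D\cA_{I_2}+3\Delta_D^2\cA_S\\\hline
\end{array}$
\caption{Amplitudes and subtractions, omitting the terms with $G/\gamma=D$. The reducible graphs $DD=(13^2,23^2)$ and $SD=(13^2,23,24^2,34)$ occur only as contractions.}
\label{tab:c}
\end{table}

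\section{Computation of the wheels}
\label{sec:wheels}

Give the rim of a wheel the index $a$ and the spokes the index $h-a$, and place the hub at the origin. The period is then the diagonal value of the $n$-th power of the kernel $(|x||y|)^a|x-y|^{-2a}$, with measure $\Gamma(h)\pi^{-h}d^dx/|x|^d$. This kernel commutes with rotations and dilations, so it can be diagonalized, as in \cite{Isaev}. By the series rule with a harmonic numerator, its eigenvalue on $|x|^{2i\nu}$ times a spherical harmonic of degree $\ell$ is:
\begin{equation}\label{eq:eig}
F(a)\prod_\pm\frac{\Gamma(\frac{a+\ell}2\pm i\nu)}{\Gamma(\frac{d-a+\ell}2\pm i\nu)}\,.
\end{equation}
Setting $a=d/4$ gives \eqref{eq:wn}.

\subsection{The tetrahedron in three dimensions}

We set $d=3$ and keep $a=k+\frac12$ free. The position-space integral $W(k)$ for the tetrahedron converges absolutely for $|\re k|<\frac12$. By \eqref{eq:eig}, $W(k)=2F(k+\frac12)^3J(k)$, where:
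\begin{equation}\label{eq:J}
J(k)=\sum_{\ell\ge0}(\ell+\tfrac12)\int\frac{dz}{2\pi i}\,f_k(\ell+\tfrac12-z)f_k(z)\,,\qquad
f_k(z)=\frac{\Gamma(z+\frac k2)^3}{\Gamma(z+1-\frac k2)^3}\,.
\end{equation}
In particular $\alpha_{I_4}=\frac12\pi^{3/2}J(\frac14)$. All contours separate the left poles from the right poles.

Since $f_k(z)=z^{3k-3}(1+O(z^{-2}))$, the $\ell$-th term is a multiple of $(\ell+\frac12)^{6k-4}$ up to $O(\ell^{\,6\re k-6})$. Thus $J$ is meromorphic for $\re k<\frac56$, and its only pole with $-\frac12<\re k<\frac56$ is a simple one at $k=\frac12$.

We will derive a difference equation for $J$, exhibit one solution, and fix the periodic ambiguity by analyticity. This general strategy is familiar from dimensional recurrences \cite{Lee}.

\subsubsection{A difference equation}

For polynomials $p,q$, define:
\[
\langle p,q\rangle=\sum_{\ell\ge0}\int\frac{dz}{2\pi i}\,(pf_k)(\ell+\tfrac12-z)\,(qf_k)(z)\,,\qquad
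B[p]=\int\frac{dz}{2\pi i}\,p(z)f_{k+1}(-z)f_k(z)\,.
\]
We take $k$ non-real, with $\re k$ so negative that everything below converges, and continue analytically at the end. The form is symmetric and $J(k)=2\langle z,1\rangle$.

Write $(z\pm\frac k2)^3=E\pm O$, with $E=z^3+\frac34k^2z$ and $O=\frac32kz^2+\frac18k^3$. The identity $f_{k+1}(z\pm\frac12)=(E\pm O)f_k(z)$ has two consequences. First, a shift of $z$ by $\frac12$ in \eqref{eq:J} gives:
\begin{equation}
J(k+1)=2\langle zE,E\rangle-2\langle zO,O\rangle\,.
\end{equation}
Second, for $\delta p=p(z+\frac12)(E+O)-p(z-\frac12)(E-O)$ the sum over $\ell$ telescopes, so that $\langle\delta p,q\rangle=-B[p(-z)q(z)]$. By direct expansion:
\[
O=\tfrac12\,\delta1\,,\qquad E=\frac{\delta z+2k^3z}{3k+1}\,,\qquad zE=\delta p_0-\frac{k^5}{6(3k+2)}\,,\qquad p_0=\frac{z^2-\frac14+\frac23k^2}{3k+2}\,.
\]
We obtain:
\begin{equation}\label{eq:rec0}
J(k+1)=-\frac{k^5\big(k^3J(k)+B[z]\big)}{3(3k+1)(3k+2)}-2B[p_0E]+B[zO]\,.
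\end{equation}

Only odd moments $\mu_j=B[s^j]$ of $s=2z$ appear. By the reflection and duplication formulas:
\begin{equation}\label{eq:weight}
f_{k+1}(-z)f_k(z)=2^{3-6k}\pi^{-3}\,\Gamma(k+s)^3\Gamma(k-s)^3(\sin\pi k-\sin\pi s)^3\,.
\end{equation}
The odd part of the last factor changes sign under $s\to s+1$. Shifting the contour therefore gives $B[q(s+\frac12)(s+k)^3-q(s-\frac12)(s-k)^3]=0$ for odd $q$. The choices $q=s$ and $q=s^3-s/4$ yield:
\[
\mu_3=-\frac{k^2(2k+3)}{6k+1}\,\mu_1\,,\qquad \mu_5=\frac{k^3(2k^2+11k+8)}{3(6k+1)}\,\mu_1\,.
\]
Hence $B[zO]=-\frac{k^3}{2(6k+1)}\mu_1$ and $2B[p_0E]=\frac{k^3(14k^2-2k-5)}{6(3k+2)(6k+1)}\mu_1$, and \eqref{eq:rec0} becomes:
\begin{equation}\label{eq:rec1}
J(k+1)=-\frac{k^8J(k)}{3(3k+1)(3k+2)}-\frac{k^3(4k+1)(12k^2+6k+1)}{6(3k+1)(3k+2)(6k+1)}\,\mu_1\,.
\end{equation}

To evaluate $\mu_1$ we use the beta integrals of de Branges and Wilson \cite{Wilson} and of Neretin \cite{Neretin}. For $a_i>0$ and $b>a_1+a_2+a_3$:
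\begin{align*}
\int_0^\infty\frac{d\nu}{2\pi}\left|\frac{\prod_{j=1}^4\Gamma(a_j+i\nu)}{\Gamma(2i\nu)}\right|^2&=\frac{\prod_{j<l\le4}\Gamma(a_j+a_l)}{\Gamma(a_1+a_2+a_3+a_4)}\,,\\
\int_0^\infty\frac{d\nu}{2\pi}\left|\frac{\prod_{j=1}^3\Gamma(a_j+i\nu)}{\Gamma(2i\nu)\Gamma(b+i\nu)}\right|^2&=\frac{\Gamma(b-a_1-a_2-a_3)\prod_{j<l\le3}\Gamma(a_j+a_l)}{\prod_{j=1}^3\Gamma(b-a_j)}\,.
\end{align*}
Take $a_1=\frac12$, the other $a_j$ equal to $k$, and $b=1-k$, and note that $|\Gamma(\frac12+i\nu)/\Gamma(2i\nu)|^2=4\nu\sinh\pi\nu$. For $0<k<\frac16$, equation \eqref{eq:weight} gives:
\begin{align}
\mu_1&=\frac{2^{3-6k}}{\pi^3}\int_0^\infty\frac{d\nu}{2\pi}\,\nu\sinh(\pi\nu)\,|\Gamma(k+i\nu)|^6\big(4\sin^2\pi k-|\sin\pi(k+i\nu)|^2\big)\nonumber\\
&=\frac{\Gamma(k)^3\,\Gamma(k+\frac12)^6}{\pi^{9/2}\,\Gamma(3k+\frac12)}\,\sin^2\pi k\,\Big(1-\frac{\cos^3\pi k}{\cos3\pi k}\Big)\,.
\end{align}
In terms of $\hat J(k)=J(k)\Gamma(3k)/\Gamma(k)^9$, equation \eqref{eq:rec1} now reads:
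\begin{equation}\label{eq:rec}
\hat J(k)+\hat J(k+1)=\frac{\sin^4\pi k\,\cos\pi k}{4\pi^{9/2}\cos3\pi k}\,\rho(k)\,,\qquad
\rho(k)=(4k+1)(12k^2+6k+1)\frac{\Gamma(k+\frac12)^6\,\Gamma(3k+1)}{\Gamma(k+1)^6\,\Gamma(3k+\frac32)}\,.
\end{equation}

\subsubsection{A hypergeometric solution}

Let $R(x)=\Gamma(x+\frac14)/\Gamma(x+\frac34)$, and define:
\begin{equation}
\Theta_k(x)=48\,\frac{\Gamma(k+\frac12)^2}{\Gamma(k)^2}\,x\,R(x)^3R(x+2k-\tfrac12)R(x-2k+\tfrac12)\,,\qquad
\Xi(k)=\sum_{n\ge0}(-1)^n\Theta_k(n+k+\tfrac14)\,.
\end{equation}
The terms are $O(n^{-3/2})$. The function $\Xi$ is holomorphic for $-\frac13<\re k<1$, and by Stirling's formula it grows at most polynomially in vertical strips. At $k=0$ the term $n=0$ dominates, and $\Xi(k)=8\pi^{3/2}k+O(k^2)$.

We compare $\Xi(k)$ and $\Xi(k+1)$ by telescoping, in the manner of \cite{WZ}. With $y=2k+\frac12$, we claim that $\Theta_{k+1}(x)-\Theta_k(x)=C(x)+C(x+1)$, where:
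\[
C(x)=12y\,\frac{\Gamma(k+\frac12)^2}{\Gamma(k+1)^2}\,\frac{(x-\frac14)^3}{(x-\frac34)^2-y^2}\,R(x)^3R(x+y)R(x-y)\,.
\]
After removing common factors, the claim is:
\[
x\sum_\pm\pm(y\pm\tfrac12)^2\,\frac{x^2-(y\pm\frac14)^2}{x^2-(y\pm\frac34)^2}=y\sum_\pm\frac{(x\pm\frac14)^3}{(x\pm\frac34)^2-y^2}\,.
\]
Both sides are odd in $x$, behave as $2xy$ at infinity, and have residue $\frac12(y\pm\frac12)^3$ at $x=\frac34\pm y$, so they are equal. Summing, we get:
\begin{equation}\label{eq:Xirec}
\Xi(k)+\Xi(k+1)=\Theta_k(k+\tfrac14)+C(k+\tfrac54)=-\cot(\pi k)\,\rho(k)\,.
\end{equation}
The last step uses the reflection formula and $2(k+\frac12)^2-4k^2(3k+\frac12)=(\frac12-k)(12k^2+6k+1)$.

\subsubsection{The periodic part}

By \eqref{eq:rec} and \eqref{eq:Xirec}, the function
\begin{equation}
\Pi(k)=\cos(3\pi k)\,\hat J(k)+\frac{\sin^5\pi k}{4\pi^{9/2}}\,\Xi(k)
\end{equation}
has period one. It is holomorphic for $-\frac13<\re k<\frac56$, because the cosine cancels the pole of $J$. This strip is wider than the period, so $\Pi$ is entire.

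For $|\re k|<\frac12$, the position-space integral gives $|W(k)|\le W(\re k)$. As $W$ is meromorphic, this is bounded by a power of $1/(\frac12-|\re k|)$. Stirling's formula then shows that, for some constant $A$ and large $|\im k|$:
\[
\log|\Pi(k)|\le6\pi|\im k|+A\log|\im k|-A\log(\tfrac12-|\re k|)\,.
\]
The last term, extended periodically, is locally integrable. Averaging the subharmonic function $\log|\Pi|$ over unit discs therefore replaces that term by a constant. It follows that $\Pi$ is a linear combination of the $e^{2\pi ijk}$ with $|j|\le3$.

At $k=0$ we have $\hat J=O(k^8)$, so $\Pi=2\pi^2k^6+O(k^7)$. Such a trigonometric polynomial has at most six zeros per period, hence:
\begin{equation}
\Pi(k)=\frac2{\pi^4}\sin^6\pi k\,.
\end{equation}
This determines $J(k)$ for all $k$. At $k=\frac14$, using $R(\frac12)=4\sqrt2\,\pi/\Gamma(\frac14)^2$, we find:
\[
\alpha_{I_4}=\frac{\sqrt\pi\,\Gamma(\frac14)^{10}}{2\sqrt2}\left[\frac{\Xi(\frac14)}{16\pi^{9/2}}-\frac{\sqrt2}{4\pi^4}\right],\qquad
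\Xi(\tfrac14)=\frac32R(\tfrac12)^7\sum_{n\ge0}(-1)^n(2n+1)\frac{(\frac34)_n^5}{(\frac54)_n^5}\,,
\]
which proves \eqref{eq:main}.

As a check, repeated averaging of the partial sums up to $n=10$ gives $0.836996$ for the series. Thus $\alpha_{I_4}\simeq30.103$, in agreement with the value $30.1026152(6)$ of \cite{BGH}.

\subsection{Other values in integer dimensions}

We record the remaining values needed for the numerics. Closed forms at this order in $d=1,2$ were already obtained in \cite{Zheng}. In these dimensions $w_3$ is a real or complex Selberg integral \cite{FW}, equal to $3\Gamma(\frac14)^4/\pi$ and $\Gamma(\frac14)^8/(8\pi^4)$ respectively.

For $w_4$, let $\Phi(t)=\pi^{-2}\sum_{n\ge0}\Gamma(n+t+\frac12)^4/\Gamma(n+t+1)^4$, and set $\Phi_0=\Phi(0)\simeq1.11864$ and $\Phi_1=-\Phi'(0)/\pi\simeq1.80546$. Extending the sum to all integers changes it by $O(t^4)$. The extended sum is periodic, has poles of order four at half-integers, vanishes at $\pm i\infty$, and is multiplied by $\cot^4\pi t$ under $t\to-\frac12-t$. Hence $\Phi=(1+\theta^2)(\Phi_0-\Phi_1\theta+\Phi_0\theta^2)+O(t^4)$, with $\theta=\tan\pi t$. Closing the contour in \eqref{eq:wn}, after using the duplication formula if $d=1$, we get:
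\begin{align}
d=1:\quad w_4&=-\pi^4\Res_{t=0}\frac{8-8\sin2\pi t+\sin^22\pi t}{\sin^4\pi t}\,\Phi(t)=4\pi^3(8\Phi_0+5\Phi_1)\simeq2229.5\,,\\
d=2:\quad w_4&=-\pi^4\Res_{t=0}\,\cot^4(\pi t)\,\Phi(t)^2=4\pi^3\Phi_0\Phi_1\simeq250.49\,.
\end{align}
In $d=3$ we have not reduced $w_4$ to a single series. The trapezoidal rule for $\ell=0,1$ and Stirling's formula for $\ell\ge2$ give $w_4\simeq\frac{\pi^2}{16}(98.05+2.124+0.433)\simeq62.06$.

\section{Applications}
\label{sec:appl}

\subsection{The long-range Ising model}

For one field all the contractions are powers of $g$. Evaluating $\nu^{-1}=-\partial_r\beta^{(2)}$ at the zero of \eqref{eq:beta4}, we find:
\begin{equation}
\begin{aligned}
\nu^{-1}&=\frac d2+\frac\epsilon6-\frac X9\epsilon^2+\Big(\frac{Y-X^2}{108}+\frac{2w_3}{81}\Big)\epsilon^3-C_4\,\epsilon^4+O(\epsilon^5)\,,\\
C_4&=\frac{2w_4}{81}-\frac{Xw_3}{243}-\frac{X^3}{648}+\frac{XY-Z}{216}+\frac{41\,Q}{2592}\,.
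\end{aligned}
\end{equation}
Through $\epsilon^3$ this is the result of \cite{BGHS,BGH}. For $d=1,2,3$ we get $C_4\simeq45.425$, $5.049$ and $1.228$. These agree with the values $45.424880$, $5.048868$ and $1.228064$ of \cite{Zheng}.

\subsection{The long-range $O(N)$ vector model}

We set $g_{abcd}=g(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})+t_{abcd}$ and $r_{ab}=r\delta_{ab}$. The tensor $t$ is traceless and infinitesimal, and will be used for the cubic model. A graph contributes $\frac13P_Gg^{L+1}$ to the invariant part of $G(g)$ and $\xi_Gg^Lt$ to its traceless part, while $G_i(r,g)=(N+2)M_G\,g^Lr$.

Most of these factors follow from one rule. Write a tensor as $a_1\delta_{ab}\delta_{cd}+a_2\delta_{ac}\delta_{bd}+a_3\delta_{ad}\delta_{bc}+\xi t_{abcd}$. When two such tensors are contracted on a pair of indices, the quantities $Na_1+a_2+a_3$ and $a_2\pm a_3$ multiply, and the new $\xi$ is $\xi(a_2'+a_3')+\xi'(a_2+a_3)$. The two self-energies give $3(N+2)$ and $(N+2)(N+8)$. The wheels are contracted directly (see also \cite{KSF}), with $P_{I_4}=3(5N+22)$ and $\xi_{I_4}=4(N+14)$. Table~\ref{tab:N} lists the four-loop factors.

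\begin{table}[htb]
\centering\small
$\begin{array}{|c|l|l|l|}\hline
G&P_G&M_G&\xi_G\\\hline
G_1&2N^2+55N+186&-&21N+182\\
G_2&(N+8)(5N+22)&5N+22&18N+156\\
G_3&(N+8)(5N+22)&-&(N+12)(N+14)\\
G_4,G_6&7N^2+72N+164&5N+22&N^2+28N+132\\
G_5,G_{12}&11N^2+76N+156&5N+22&3N^2+28N+124\\
G_7&N^3+14N^2+76N+152&(N+2)(N+8)&20N+120\\
G_8&N^3+18N^2+80N+144&(N+2)(N+8)&4N^2+24N+112\\
G_9&7N^2+72N+164&5N+22&N^2+32N+140\\
G_{10}&11N^2+76N+156&9(N+2)&N^2+28N+132\\
G_{11}&7N^2+72N+164&-&N^2+36N+148\\
G_{13}&N^3+10N^2+72N+160&N^2+6N+20&28N+136\\
G_{14}&N^3+14N^2+76N+152&N^2+6N+20&4N^2+28N+120\\
G_{15}&3N^3+24N^2+80N+136&N^2+6N+20&N^3+8N^2+24N+104\\
G_{16}&N^3+14N^2+76N+152&-&4N^2+36N+136\\
G_{17}&(N+2)(N+8)^2&(N+2)(N+8)&4(N+2)(N+8)\\
G_{18},G_{19}&3(N+2)(5N+22)&9(N+2)&3(N+2)(N+14)\\\hline
\end{array}$
\caption{$O(N)$ factors at four loops. A dash marks a graph without tips.}
\label{tab:N}
\end{table}

Writing $\beta^{(4)}=g(-\epsilon+\sum_L\beta_Lg^L)$ and $\beta^{(2)}=r(-2\zeta+(N+2)\sum_L\gamma_Lg^L)$, we obtain:
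\begin{align}
\beta_1&=N+8\,,\qquad\beta_2=-2(5N+22)X\,,\nonumber\\
\beta_3&=\tfrac14(35N^2+586N+1728)X^2-\tfrac34(N^2-18N-64)Y+(N+2)(N+8)m+2(5N+22)w_3\,,\nonumber\\
-\beta_4&=\big(\tfrac{203}{36}N^3+\tfrac{547}2N^2+\tfrac{7156}3N+\tfrac{47644}9\big)X^3-\big(\tfrac{11}{12}N^3-\tfrac{95}2N^2-684N-\tfrac{4916}3\big)XY\nonumber\\
&\quad-\big(\tfrac1{36}N^3+12N^2+\tfrac{182}3N+\tfrac{986}9\big)Z-\big(\tfrac{11}{48}N^3-\tfrac{101}8N^2-188N-\tfrac{1358}3\big)Q\nonumber\\
&\quad+2(2N^2+55N+186)w_4+6(N+8)(5N+22)Xw_3\nonumber\\
&\quad+4(N+2)(5N+22)mX+\tfrac12(N+2)(N+8)^2m'\,,\\[4pt]
\gamma_1&=1\,,\qquad\gamma_2=-3X\,,\qquad\gamma_3=(4N+\tfrac{55}2)X^2+\tfrac92Y+(N+2)m\,,\nonumber\\
-\gamma_4&=\big(\tfrac{241}{72}N^2+\tfrac{1597}{18}N+\tfrac{3029}9\big)X^3-\big(\tfrac1{24}N^2-\tfrac{179}6N-\tfrac{427}3\big)XY\nonumber\\
&\quad-\big(\tfrac{23}{72}N^2+\tfrac{115}{36}N+\tfrac{119}{18}\big)Z-\big(\tfrac{19}{96}N^2-\tfrac{22}3N-\tfrac{185}6\big)Q\nonumber\\
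&\quad+(5N+22)Xw_3+6(N+2)mX+\tfrac12(N+2)(N+8)m'\,.
\end{align}
With $a_L=\beta_L/\beta_1^L$ and $e_L=\gamma_L/\beta_1^{L-1}-a_L$, the exponents are, up to $O(\epsilon^5)$:
\begin{align}
\nu^{-1}&=2\zeta-\frac{N+2}{N+8}\Big[\epsilon+e_2\epsilon^2+(e_3-2a_2e_2)\epsilon^3+\big(e_4-3a_2e_3+(5a_2^2-2a_3)e_2\big)\epsilon^4\Big]\,,\label{eq:nuN}\\
\omega&=\epsilon+a_2\epsilon^2+2(a_3-a_2^2)\epsilon^3+(5a_2^3-8a_2a_3+3a_4)\epsilon^4\,.
\end{align}
Table~\ref{tab:num} gives the new coefficients at small $N$.

\begin{table}[htb]
\centering
$\begin{array}{|c||c|c|c||c|c|c|}\hline
&\multicolumn{3}{c||}{\nu^{-1}}&\multicolumn{3}{c|}{\omega}\\
N&d=1&d=2&d=3&d=1&d=2&d=3\\\hline
2&-45.42&-5.040&-1.222&-706.9&-77.04&-18.38\\
3&-43.90&-4.868&-1.179&-618.6&-67.30&-16.07\\\hline
\end{array}$
\caption{Coefficients of $\epsilon^4$ in the critical exponents of the vector model.}
\label{tab:num}
\end{table}

A further check comes from large $N$. In our notation, the known $1/N$ correction \cite{FMN,GK} reads:
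\[
\nu^{-1}=2\zeta-\epsilon+\frac{2\epsilon}N\,\frac{v_{1/2}^2}{u_1}\Big(1+2\,\frac{u_{-1}}{u_1}\,v_{1/2}v_{3/2}\Big)+O(N^{-2})\,.
\]
Its term of order $\epsilon^4/N$ has coefficient $\frac1{24}(55X^3-21XY+7Z-\frac34Q)$, and \eqref{eq:nuN} gives the same expression for every $d$.

\subsection{The long-range cubic and bifundamental models}

The cubic anisotropy is a perturbation of type $t$. Its stability exponent at the $O(N)$ fixed point is $-\epsilon+\sum_L\tilde\beta_Lg^L$, where $\tilde\beta_L=2(-1)^{L+1}\sum_Gn_Gb_G\xi_G$. The cubic and Heisenberg fixed points exchange stability at the value $N_c$ where this vanishes, that is, where $\sum_L\delta_Lg^{L-1}=0$ with $\delta_L=\tilde\beta_L-\beta_L$. We find:
\begin{equation}
\begin{aligned}
\delta_1&=4-N\,,\qquad\delta_2=4(N-10)X\,,\\
\delta_3&=\tfrac14(72-2N-N^2)(29X^2+3Y)+(N+2)(4-N)m+(68-2N)w_3\,,\\
\delta_4\big|_{N=4}&=-72\,\big(92X^3+24XY-2Z+8Q+10w_4+25Xw_3+4mX\big)\,.
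\end{aligned}
\end{equation}
Solving this together with the fixed point equation gives:
\begin{equation}
N_c=4-2X\epsilon+\Big(\frac{X^2+Y}4+\frac{5w_3}{12}\Big)\epsilon^2+\frac{X^3-7XY+2Z-8Q-2Xw_3-10w_4}{24}\,\epsilon^3+O(\epsilon^4)\,.
\end{equation}
In $d=3$ this is $N_c\simeq4-3.262\,\epsilon+7.114\,\epsilon^2-23.91\,\epsilon^3$. The first three terms reproduce the three-loop values tabulated in \cite{BGH}, and the last one is new.

In the $O(M)\times O(N)$ model, the second quartic invariant is likewise a traceless perturbation of the $O(MN)$ fixed point. The Heisenberg threshold of that model is therefore $N_H=N_c/M$, now also known at four loops.

\begin{thebibliography}{99}

\bibitem{FMN} M.~E. Fisher, S.-k. Ma and B.~G. Nickel, \emph{Critical exponents for long-range interactions}, Phys. Rev. Lett. {\bf 29} (1972) 917.

\bibitem{BGHS} D.~Benedetti, R.~Gurau, S.~Harribey and K.~Suzuki, \emph{Long-range multi-scalar models at three loops}, J. Phys. A {\bf 53} (2020) 445008 [arXiv:2007.04603].

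\bibitem{BGH} D.~Benedetti, R.~Gurau and S.~Harribey, \emph{Addendum: Long-range multi-scalar models at three loops}, arXiv:2411.00805.

\bibitem{BZ} L.~Benfatto and O.~Zanusso, \emph{Matching $A$ with $F$ in long-range QFTs}, arXiv:2605.21326.

\bibitem{Zheng} Z.~Zheng, \emph{The long-range Ising CFT: perturbative and nonperturbative approaches}, arXiv:2610.25940.

\bibitem{Vladimirov} A.~A. Vladimirov, \emph{Method of calculating renormalization-group functions in the scheme of dimensional regularization}, Theor. Math. Phys. {\bf 43} (1980) 417.

\bibitem{Kazakov} D.~I. Kazakov, \emph{The method of uniqueness, a new powerful technique for multiloop calculations}, Phys. Lett. B {\bf 133} (1983) 406.

\bibitem{Speer} E.~R. Speer, \emph{Ultraviolet and infrared singularity structure of generic Feynman amplitudes}, Ann. Inst. H. Poincar\'e A {\bf 23} (1975) 1.

\bibitem{CT} K.~G. Chetyrkin and F.~V. Tkachov, \emph{Integration by parts: the algorithm to calculate $\beta$-functions in 4 loops}, Nucl. Phys. B {\bf 192} (1981) 159.

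\bibitem{GI} S.~G. Gorishnii and A.~P. Isaev, \emph{On an approach to the calculation of multiloop massless Feynman integrals}, Theor. Math. Phys. {\bf 62} (1985) 232.

\bibitem{Isaev} A.~P. Isaev, \emph{Multi-loop Feynman integrals and conformal quantum mechanics}, Nucl. Phys. B {\bf 662} (2003) 461.

\bibitem{Lee} R.~N. Lee, \emph{Space-time dimensionality $D$ as complex variable: calculating loop integrals using dimensional recurrence relation and analytical properties with respect to $D$}, Nucl. Phys. B {\bf 830} (2010) 474.

\bibitem{Wilson} J.~A. Wilson, \emph{Some hypergeometric orthogonal polynomials}, SIAM J. Math. Anal. {\bf 11} (1980) 690.

\bibitem{Neretin} Yu.~A. Neretin, \emph{Beta-integrals and finite orthogonal systems of Wilson polynomials}, Sb. Math. {\bf 193} (2002) 1071.

\bibitem{WZ} H.~S. Wilf and D.~Zeilberger, \emph{Rational functions certify combinatorial identities}, J. Amer. Math. Soc. {\bf 3} (1990) 147.

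\bibitem{FW} P.~J. Forrester and S.~O. Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. {\bf 45} (2008) 489.

\bibitem{KSF} H.~Kleinert and V.~Schulte-Frohlinde, \emph{Critical properties of $\phi^4$-theories}, World Scientific, 2001.

\bibitem{GK} S.~Giombi and H.~Khanchandani, \emph{$O(N)$ models with boundary interactions and their long range generalizations}, arXiv:1912.08169.

\end{thebibliography}
\end{document}
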